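\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bc}{\beta_{\mathrm c}}
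\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Reflecting random walks in horns and cones\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk with bounded jumps in an unbounded domain of $\R^{d+1}$, with zero drift and arbitrary covariance in the interior, and arbitrary oblique reflection at the boundary. The cross-section of the domain may have any smooth shape and may change slowly; horns and cones are included. We give necessary and sufficient integral tests for recurrence and for positive recurrence, and find the tail exponent of passage times. The tests use a potential computed from two elliptic problems on the cross-section. For a horn of width $x^\beta$ they hold when $\beta>1/2$. When $\beta<1/2$ we show that the covariance and the reflection need not determine the type of the walk. If the reflection vector is linear in the normal, every $\beta\in(0,1)$ is allowed. We deduce that in $\R^3$, even under normal reflection, almost round horns with identical cross-sectional areas can be transient, null recurrent or positive recurrent.
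\end{abstract}

\section{Introduction and main results}

\subsection{Description of the model}

Menshikov, Mijatovi\'c and Wade~\cite{mmw} classified zero-drift reflecting random walks in planar domains bounded by two power curves, when the two reflection angles are equal and opposite. Such walks are in general not reversible, and they found that recurrence is not even monotone in the domain. Our aim is to decide recurrence in any dimension, with no symmetry of the domain and no relation between the reflections on different parts of its boundary. Earlier work is discussed in \S\ref{sec:literature}.

Fix $d\geq1$, a positive-definite symmetric matrix $\Sigma$ of order $d+1$, and a smooth \emph{reflection law} $V:\mathbb S^d\to\R^{d+1}$ with $\langle V(n),n\rangle>0$ for all $n$. Where the inwards unit normal is $n$, the walk will be pushed in the direction $V(n)$. Set $L:=\frac12\tr(\Sigma\nabla^2)$.

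Let $\cD\subset\R^{d+1}$ be closed. We describe its unbounded part by a length coordinate $t\geq1$, measured in units of the local width $b(t)$, and a transverse coordinate $\eta\in K$. Here $K$ is the closure of a bounded, connected, open subset of $\R^d$ with smooth boundary. Dots denote derivatives in $t$, and asymptotic notation refers to $t\to\infty$, uniformly in the other variables. Errors are measured by a \emph{gauge}: a smooth, integrable $\eps:[1,\infty)\to(0,\infty)$ all of whose derivatives are $o(\eps)$, such as $t^{-1-\gamma}$ with $\gamma>0$.

\begin{description}
\item[(G1)] There are a smooth positive function $b$ with $b(t)\to\infty$, and a smooth map $Z:[1,\infty)\times K\to\cD$ whose image omits only a bounded part of $\cD$, with $\|Z(t,\eta)\|\to\infty$. Every derivative of $b$ and of $Z$ is $O(b)$, and, for some $c>0$ and all $w=(t,\eta)$ and $w'$,
\[ \|Z(w)-Z(w')\|\geq c\,b(t)\min(1,\|w-w'\|). \]
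\item[(G2)] The pair $J:=(DZ/b,\dot b/b)$ varies slowly: $\|\partial_tJ\|^2+\|\partial_t^jJ\|=O(\eps)$ for every $j\geq2$, in the norm of every $C^k(K)$.
\item[(W)] We have $1/b=O(\eps)$.
\end{description}
For $z\in\cD$ let $t(z)$ be its length coordinate, with $t(z):=1$ off the image of $Z$. Functions of $t$ are evaluated at $t(z)$ when a point $z$ is understood. Distance along the domain is $x(t):=1+\int_1^tb(u)\ud u$, so that $\ud x=b\ud t$.

Let $\xi=(\xi_0,\xi_1,\ldots)$ be a time-homogeneous Markov chain on $S\subseteq\cD$, with law $\Pr_z$ when started at $z$, and put $\Delta:=\xi_1-\xi_0$. Let $\hat z$ be a point of $\partial\cD$ nearest to $z$, and $n(\hat z)$ the inwards unit normal there. Our assumptions on the walk are as follows.
\begin{description}
\item[(N)] For every $z\in S$, $\limsup_{n\to\infty}\|\xi_n\|=\infty$, $\Pr_z$-a.s.
\item[(J)] There is a constant $B$ such that $\Pr_z(\|\Delta\|\leq B)=1$ for all $z\in S$.
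\item[(R)] There is a function $\mu:S\to[0,B]$, vanishing when $\|z-\hat z\|>B$, with
\[ \E_z\Delta=\mu(z)\bigl(V(n(\hat z))+O(\eps)\bigr)+O(\eps/b). \]
\item[(C)] For the same $\mu$, we have $\E_z(\Delta\Delta^\top)=\Sigma+O(\eps+\mu(z))$.
\end{description}
Thus the interior is where $\mu=0$. Where $\mu$ is bounded away from zero, only the direction of the drift is prescribed, as in~\cite{mmw}.

\begin{example}\label{ex}
The horn $\{(x,y):x\geq1,\ y\in x^\beta K\}$, $0<\beta<1$, has the chart $Z=(x,x^\beta\eta)$, with $b=x^\beta$ and $t\asymp x^{1-\beta}$. Conditions (G1) and (G2) hold, and (W) holds for some gauge exactly when $\beta>1/2$. A cone has the chart $Z=\re^t\Psi(\eta)$, where $\Psi$ embeds $K$ in $\mathbb S^d$, with $b=\re^t$. In both cases the shape may also be deformed slowly with $t$, and need not converge.

Let $X_1,X_2,\ldots$ be i.i.d.\ and bounded, with mean $0$ and covariance $\Sigma$. One walk satisfying (R) and (C) takes these steps, except that within a fixed distance of the boundary it jumps by $V(n(\hat z))$. If $\cD$ is convex and (W) holds, another is the Lindley-type walk in which $\xi_{n+1}$ is the point of $\cD$ nearest to $\xi_n+X_{n+1}$. Here $V(n)=n$, and $\mu(z)$ is the mean distance from $z+X_1$ to $\cD$.
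\end{example}

Let $\tau_r:=\min\{n\geq0:t(\xi_n)\leq r\}$. We call $\xi$ \emph{transient} if $\|\xi_n\|\to\infty$ a.s., and \emph{recurrent} if $\liminf_n\|\xi_n\|$ is a.s.\ bounded by a constant. A recurrent walk is \emph{positive recurrent} if, for some $r$, $\E_z\tau_r<\infty$ for all $z\in S$; otherwise it is \emph{null recurrent}.

\subsection{General reflection}

In the coordinates $(t,\eta)$, the operators $b^2L$ and $b\langle V(n),\nabla\rangle$ take the form
\begin{equation}\label{eq:ops}
\cL=a\,\partial_t^2+Y\partial_t+\cL^\perp\ \text{ in }K,\qquad \cB=g\,\partial_t+v\cdot\nabla_\eta\ \text{ on }\partial K.
\end{equation}
Here $a$ and $g$ are functions, $v$ is an inwards-pointing vector field, $Y$ is an operator in $\eta$ of order at most one, and $\cL^\perp$ is an elliptic operator in $\eta$ that annihilates constants. Write $\cA(t)$ for the list of their coefficients at level $t$, and set
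\[ \cL_\theta:=\cL^\perp-\theta Y+\theta^2a,\qquad \cB_\theta:=v\cdot\nabla_\eta-\theta g\qquad(\theta\in\R). \]
For each $t$, the first \emph{cell problem} asks for a number $\lambda$ and a function $\varphi$ on $K$ with $\int_K\varphi=0$, $1-\lambda\varphi>0$, and
\begin{equation}\label{eq:cell1}
\cL_\lambda\varphi=\lambda a-Y1\ \text{ in }K,\qquad \cB_\lambda\varphi=-g\ \text{ on }\partial K.
\end{equation}
This says that, with the coefficients frozen, $\cL$ and $\cB$ annihilate $\re^{-\lambda t}(1-\lambda\varphi)$ if $\lambda\neq0$, and annihilate $t+\varphi$ if $\lambda=0$. The second problem is linear, and accounts for the dependence of $(\lambda,\varphi)$ on $t$. It asks for a number $\omega$ and a function $\psi$ with $\int_K\psi=0$ and
\begin{equation}\label{eq:cell2}
\begin{aligned}
\cL_\lambda\psi+\omega\bigl[(2\lambda a-Y)\varphi-a\bigr]&=(2\lambda a-Y)\dot\varphi+a\dot\lambda\varphi&&\text{in }K,\\
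\cB_\lambda\psi-\omega g\varphi&=-g\dot\varphi&&\text{on }\partial K.
\end{aligned}
\end{equation}
We show in \S\ref{sec:cell} that both problems are uniquely solvable. Define the \emph{potential}
\begin{equation}\label{eq:U}
U(t):=\log b(t)+\int_1^t\bigl(\lambda(u)+\omega(u)\bigr)\ud u.
\end{equation}
It is computed from the domain, $\Sigma$ and $V$ alone. Here is our main result.

\begin{theorem}\label{thm:main}
Suppose that \textup{(G1), (G2), (W), (N), (J), (R)} and \textup{(C)} hold.
\begin{itemize}
\item[(a)] If $\int^\infty\re^{-U}\ud x=\infty$, then $\xi$ is recurrent. Otherwise $\xi$ is transient.
\item[(b)] The walk is positive recurrent if and only if $\int^\infty\re^{U}\ud x<\infty$.
\item[(c)] If $U/\log x\to\kappa\in\R$, then, for every large $r$ and all $z\in S$ with $t(z)$ large enough,
\[ \lim_{n\to\infty}\frac{\log\Pr_z(\tau_r>n)}{\log n}=-\frac{\max(1-\kappa,0)}{2}. \]
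\end{itemize}
\end{theorem}

\begin{remarks}
(i) Parts (a) and (b) leave no critical case undecided. The exponent $\lambda(t)$ may vanish identically, tend to zero, or change sign infinitely often.

(ii) The differential inequalities~\eqref{eq:generator} behind the theorem do not use (W). By It\^o's formula they also give local super- and submartingales for reflecting Brownian motion with data $(\Sigma,V)$. The role of (W) is to make the walk follow the diffusion.
\end{remarks}

For self-similar domains the potential reduces to one or two constants.

\begin{corollary}\label{cor}
Suppose that the hypotheses of Theorem~\ref{thm:main} hold, with the charts of Example~\ref{ex}.
\begin{itemize}
\item[(a)] For the horn with cross-sections $x^\beta K$, $\frac12<\beta<1$, there are constants $\lambda_0,\kappa_0$, depending only on $K$, $\Sigma$ and $V$, such that
\[ U=\frac{\lambda_0}{1-\beta}x^{1-\beta}+\kappa_0\beta\log x+O(1). \]
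The walk is transient if $\lambda_0>0$ and positive recurrent if $\lambda_0<0$. If $\lambda_0=0$, it is transient for $\kappa_0\beta>1$, null recurrent for $|\kappa_0\beta|\leq1$, and positive recurrent for $\kappa_0\beta<-1$.
\item[(b)] For a cone, $\lambda$ is constant and $U=(1+\lambda)\log x+O(1)$. The walk is transient for $\lambda>0$, null recurrent for $-2\leq\lambda\leq0$, and positive recurrent for $\lambda<-2$.
\end{itemize}
\end{corollary}

The sign of $\lambda_0$ is that of the mean velocity of reflecting Brownian motion along the cylinder $\R\times K$. So $\lambda_0=0$ is the general form of the `opposed reflection' condition of~\cite{mmw}.

The exponent $\frac12$ is not an artefact of the proof. Below it, the higher moments of the steps can decide the type.

\begin{theorem}\label{thm:sharp}
Let $0<\beta<\frac12$, $\cD=\{(x,y)\in\R_+\times\R^2:\|y\|\leq x^\beta\}$ and $\Sigma=I$. There are a reflection law $V$ and two walks satisfying \textup{(N), (J), (R)} and \textup{(C)}, with no terms in $\eps$, of which one is transient and the other is positive recurrent.
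\end{theorem}

\subsection{Linear reflection}

Suppose now that $V(n)=Mn$, where $M+M^\top$ is positive definite. This covers normal reflection ($M=I$), conormal reflection ($M=\Sigma$), and opposed reflection in the plane ($M$ a rotation). For such laws we can treat much thinner horns. Write $z=(x,y)\in\R\times\R^d$, regard $b$ as a function of $x$, and assume the following for some $\gamma>0$.

\begin{description}
\item[(H)] The set $\cD\cap\{x<1\}$ is bounded, and for $x\geq1$ the cross-section of $\cD$ is $K_x=b(x)\Psi_x(K)$. Here $x^\gamma\leq b(x)\leq x^{1-\gamma}$ for large $x$, and $(x\partial_x)^j\log b$ is bounded for each $j\geq1$. The maps $\Psi_x:K\to\R^d$ are uniformly bi-Lipschitz, and $(x\partial_x)^j\Psi_x$ is bounded in $C^k(K)$ for all $j,k\geq0$.
\item[(R$'$)] With $\mu$ as before, $\E_z\Delta=\mu(z)M\bigl(n(\hat z)+\delta(z)\bigr)+O(x^{-1-\gamma})$, where $\|\delta\|=O(x^{-\gamma})$ and the first component satisfies $\delta_1=O(bx^{-1-\gamma})$.
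\item[(C$'$)] We have $\E_z(\Delta\Delta^\top)=\Sigma+O(x^{-\gamma}+\mu(z))$.
\end{description}
With $t:=1+\int_1^x\ud u/b(u)$, the chart $Z=(x,b\Psi_x(\eta))$ satisfies (G1).

Let $\Sigma_\perp$ and $M_\perp$ be the lower right $d\times d$ blocks of $\Sigma$ and $M$. Define $m>0$ and $\ell\in\R^{d+1}$ by $M^\top\ell=me_1$ and $\ell_1=1$, and put $\sigma^2:=\ell^\top\Sigma\ell$. On $\partial K_x$, let $\nu$ be the inwards unit normal in $\R^d$, and let $W$ be the outwards normal velocity as $x$ increases. There is a unique number $\vartheta(x)$ for which the problem
\begin{equation}\label{eq:cell3}
\tr(\Sigma_\perp\nabla^2\psi)=\sigma^2\vartheta(x)\ \text{ in }K_x,\qquad \langle M_\perp\nu,\nabla\psi\rangle=-mW\ \text{ on }\partial K_x
\end{equation}
has a solution.

\begin{theorem}\label{thm:linear}
Suppose that $V(n)=Mn$, and that \textup{(H), (N), (J), (R$'$)} and \textup{(C$'$)} hold. Then conclusions \textup{(a)--(c)} of Theorem~\ref{thm:main} hold with $U(x):=\int_1^x\vartheta(u)\ud u$.
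\end{theorem}

Often $U$ can be found in closed form. Write $|K_x|$ for volume and $\sigma_i^2:=\Sigma_{ii}$.

\begin{proposition}\label{prop:explicit}
In the setting of Theorem~\ref{thm:linear}, the following hold.
\begin{itemize}
\item[(a)] If $d=1$, then $U=\bc^{-1}\log|K_x|+O(1)$, where $\bc:=M_{22}\sigma^2/(m\sigma_2^2)$.
\item[(b)] If $M=I$ and $\Sigma_\perp=\sigma_2^2I$, then $U=(\sigma_2^2/\sigma_1^2)\log|K_x|+O(1)$.
\item[(c)] If $M=I$ and the sets $K_x$ are carried by the flow $\ud y/\ud x=Q(x)y$, with $Q(x)$ symmetric, then $\vartheta=\tr(\Sigma_\perp Q)/\sigma_1^2$.
\end{itemize}
\end{proposition}

\begin{remarks}
(i) If $M$ is the rotation by $\alpha$, then $m=1/\cos\alpha$ and $\ell=(1,\tan\alpha)$, so
\[ \bc=\bigl(\sigma_1^2\cos^2\alpha+\Sigma_{12}\sin2\alpha+\sigma_2^2\sin^2\alpha\bigr)/\sigma_2^2. \]
This is the threshold of~\cite{mmw}. The walk is recurrent exactly when $\int^\infty|K_x|^{-1/\bc}\ud x=\infty$.

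(ii) For $K_x=x^\beta K$ and normal reflection, take $Q=(\beta/x)I$ in (c). The walk is recurrent if and only if $\beta\leq\sigma_1^2/\tr\Sigma_\perp$, whatever the shape of $K$.
\end{remarks}

In all these examples the type is determined by the size of the cross-sections. In general it is not.

\begin{theorem}\label{thm:shape}
Let $d=2$ and $M=I$, and suppose that $\Sigma_\perp$ is not a multiple of $I$. For every $\beta\in(0,1)$, $\rho>0$ and $\kappa\in\R$ there is a horn satisfying \textup{(H)} such that
\begin{itemize}
\item[(a)] each $K_x$ is an ellipse of area $\pi x^{2\beta}$, lying between the centred discs of radii $\re^{-\rho/2}x^\beta$ and $\re^{\rho/2}x^\beta$;
\item[(b)] $U=\kappa\log x+O(1)$.
\end{itemize}
Every walk in this horn that satisfies the hypotheses of Theorem~\ref{thm:linear} is transient if $\kappa>1$, null recurrent if $|\kappa|\leq1$, and positive recurrent if $\kappa<-1$.
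\end{theorem}

The ellipse in this theorem runs repeatedly round a loop of shapes, and each circuit adds a fixed amount to $U$. Multiplying $b$ by a constant does not change $U$. Hence there are increasing sequences of horns in which the three types appear in any prescribed order, a much stronger form of the non-monotonicity in~\cite{mmw}.

\subsection{Related literature}\label{sec:literature}

For planar wedges, reflecting Brownian motion was constructed by Varadhan and Williams~\cite{vw} and classified by Williams~\cite{williams}, and passage-time moments of reflecting walks were found in~\cite{aim}. Burdzy and Marshall~\cite{bm} gave an integral test for planar reflecting Brownian motion with a variable angle to hit a boundary point; their complex-analytic method is special to the plane. Kwon and Williams~\cite{kw} treated Brownian motion in smooth cones of any dimension with radially homogeneous reflection. Their exponent corresponds to $-\lambda$ in Corollary~\ref{cor}(b). For walks in orthants, whose cross-sections have corners, see~\cite{cmw,pw} and the references there.

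For horns, Pinsky~\cite{pinsky} gave a volume test for standard Brownian motion with normal reflection in rotationally symmetric domains; that process is reversible. After~\cite{mmw}, non-reversible diffusions in rotationally symmetric horns were studied by Menshikov, Mijatovi\'c and Wade~\cite{mmw2} when the reflection drives the process outwards, and by Bre\v sar, Mijatovi\'c and Wade~\cite{bmw} when it is asymptotically normal. For diffusions and round cross-sections, the threshold $\sigma_1^2/\tr\Sigma_\perp$ and the corresponding tail exponent are in~\cite{bmw}. We know of no earlier published classification of non-reversible reflecting walks in horns of dimension three or more, or of a test covering changing cross-sections and general reflection.

Those papers are more general than ours in some respects. Jumps with only $p>2$ moments are allowed in~\cite{mmw}, and variable covariance and narrowing domains in~\cite{mmw2,bmw}. We also do not treat cross-sections with corners, or whose width grows at different rates in different directions.

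Several of our tools are borrowed. The reduction to one-dimensional semimartingale estimates goes back to Lamperti~\cite{lamperti}; see~\cite{mpw}. Correctors obtained from a Fredholm alternative are standard in homogenization and for walks on strips (see e.g.~\cite{gw}), and the Krein--Rutman theorem is used in~\cite{kw}. Formula~\eqref{eq:U} is of WKB type; for such expansions with operator coefficients see~\cite{km}. The effect in Theorem~\ref{thm:shape} is a geometric phase in the sense of Berry~\cite{berry}, a notion applied to stochastic pumps in~\cite{sn}.

\subsection{Overview of the proofs}

With frozen coefficients there are two positive separated harmonic functions, with exponents $0$ and $\lambda$. The usual WKB expansion needs these exponents to stay apart, whereas the delicate cases for recurrence are those where they meet. We therefore work with the divided difference of the two solutions, which is what~\eqref{eq:cell1} describes. In \S\ref{sec:cell} we prove that this problem is non-degenerate for every $\lambda$, including $\lambda=0$.

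In \S\ref{sec:lyapunov} we construct a supermartingale and a submartingale that both grow like $\int\re^{-U}\ud x$. All errors are absorbed by an integrable change in the exponent, which is why the tests are exact. In \S\ref{sec:proofs} we obtain the theorems from concave functions of these two processes. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{sec:example}. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{The cell problem}\label{sec:cell}

Fix $k\geq2$ and set
\[ \cX:=\Bigl\{\psi\in C^{k+2,1/2}(K):\textstyle\int_K\psi=0\Bigr\},\qquad \cY:=C^{k,1/2}(K)\times C^{k+1,1/2}(\partial K). \]
Call a list $\cA$ of $t$-independent coefficients in~\eqref{eq:ops} \emph{admissible} if they are of class $C^{k+1,1/2}$, $\cL$ is elliptic, and $v$ points strictly inwards. Such lists form an open subset of a Banach space. Fix a smooth $\varrho:K\to\R_+$ that vanishes on $\partial K$ and has positive inwards derivative there.

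We use three classical facts about an elliptic operator $\mathcal E$ on $K$ and a boundary operator $\mathcal F=v\cdot\nabla-q$, with coefficients of this class.
\begin{itemize}
\item[(E1)] The map $(\mathcal E,\mathcal F):C^{k+2,1/2}(K)\to\cY$ is Fredholm of index zero~\cite[Ch.~6]{gt}.
\item[(E2)] If $\mathcal E1=0$, $\mathcal Ef\geq0$ and $v\cdot\nabla f=0$ on $\partial K$, then $f$ is constant. This is the strong maximum principle with Hopf's lemma~\cite[Ch.~3]{gt}.
\item[(E3)] There is a unique $\Lambda\in\R$ for which $\mathcal Eh=\Lambda h$, $\mathcal Fh=0$ has a positive solution, and $h$ is unique up to a constant factor. For $q\geq0$ this is the Krein--Rutman theorem~\cite[\S4]{amann}. The substitution $h=\re^{-C\varrho}\tilde h$ reduces the general case to that one.
\end{itemize}
Define $\cN:\R\times\cX\to\cY$ by
\[ \cN(\theta,\chi):=\bigl(\cL_\theta\chi+Y1-\theta a,\ \cB_\theta\chi+g\bigr). \]
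Then~\eqref{eq:cell1} reads $\cN(\lambda,\varphi)=0$, and the left side of~\eqref{eq:cell2} is $\cN'(\omega,\psi)$, where $\cN'$ is the derivative of $\cN$ at $(\lambda,\varphi)$.

\begin{lemma}\label{lem:cell}
For admissible $\cA$ there is a unique $(\lambda,\varphi)\in\R\times\cX$ with $\cN(\lambda,\varphi)=0$ and $1-\lambda\varphi>0$. The map $\cN':\R\times\cX\to\cY$ is invertible. Both $(\lambda,\varphi)$ and $(\cN')^{-1}$ depend smoothly on $\cA$.
\end{lemma}

\begin{proof}
Let $(\Lambda(\theta),h_\theta)$ be the pair given by (E3) for $(\cL_\theta,\cB_\theta)$, with $h_\theta$ of mean $1$ over $K$. Thus $\Lambda(0)=0$ and $h_0=1$. We claim that
\begin{equation}\label{eq:iso}
(\varkappa,\psi)\mapsto\bigl((\cL_\theta-\Lambda(\theta))\psi-\varkappa h_\theta,\ \cB_\theta\psi\bigr)\quad\text{is invertible from $\R\times\cX$ to $\cY$.}
\end{equation}
By (E1) this map has index zero. If $(\varkappa,h_\theta f)$ is in its kernel, then $\mathcal Ef=\varkappa$ and $v\cdot\nabla f=0$, where $\mathcal Ef:=h_\theta^{-1}(\cL_\theta-\Lambda)(h_\theta f)$ annihilates constants. By (E2), applied to $f$ or $-f$, the function $f$ is constant. Hence $\varkappa=0$, and $f=0$ by the normalization. This proves~\eqref{eq:iso}. By the implicit function theorem, $(\Lambda,h)$ is smooth in $(\theta,\cA)$.

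Next we show that $\Lambda$ is uniformly convex. Let $\Gamma(f_1,f_2):=\cL(f_1f_2)-f_1\cL f_2-f_2\cL f_1$. By ellipticity, $\Gamma(f,f)\geq c_0(\partial_tf)^2$ for some $c_0>0$. The function $w:=-\theta t+\log h_\theta(\eta)$ satisfies $\cL w+\frac12\Gamma(w,w)=\Lambda$ and $\cB w=0$. Differentiating twice in $\theta$ gives
\[ \cL w''+\Gamma(w,w'')=\Lambda''-\Gamma(w',w'),\qquad \cB w''=0. \]
Here $w''$ depends only on $\eta$, and $\Gamma(w',w')\geq c_0$ because $\partial_tw'=-1$. If $\Lambda''<c_0$, the right side of the first equation is negative. Then (E2) makes $w''$ constant, so the left side is zero, a contradiction. Hence $\Lambda''\geq c_0$.

The divided differences
\[ \bar\Lambda(\theta):=\frac{\Lambda(\theta)}{\theta}=\int_0^1\Lambda'(u\theta)\ud u,\qquad \varphi_\theta:=\frac{1-h_\theta}{\theta}\in\cX \]
extend smoothly through $\theta=0$, and $\bar\Lambda'\geq c_0/2$. So $\bar\Lambda$ has a unique zero $\lambda$, which is smooth in $\cA$. Since $\cL_\theta1=\theta^2a-\theta Y1$ and $\cB_\theta1=-\theta g$, we have
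\begin{equation}\label{eq:curve}
\cN(\theta,\varphi_\theta)=\bigl(-\bar\Lambda(\theta)h_\theta,\ 0\bigr).
\end{equation}
Thus $(\lambda,\varphi_\lambda)$ is a solution, and $1-\lambda\varphi_\lambda=h_\lambda>0$.

Conversely, let $(\theta,\chi)$ be any solution. If $\theta\neq0$, then $1-\theta\chi$ is a positive null function of $(\cL_\theta,\cB_\theta)$, so $\Lambda(\theta)=0$ and $\chi=\varphi_\theta$ by (E3). If $\theta=0$, then~\eqref{eq:curve} and~\eqref{eq:iso} give $\bar\Lambda(0)=0$ and $\chi=\varphi_0$. This proves uniqueness.

Finally, differentiate~\eqref{eq:curve} at $\theta=\lambda$. Writing $\varphi':=\partial_\theta\varphi_\theta|_{\theta=\lambda}$, we get
\[ \cN'(\omega,\psi+\omega\varphi')=\bigl(\cL_\lambda\psi-\omega\bar\Lambda'(\lambda)h_\lambda,\ \cB_\lambda\psi\bigr). \]
Since $\Lambda(\lambda)=0$ and $\bar\Lambda'(\lambda)>0$, invertibility follows from~\eqref{eq:iso}.
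\end{proof}

In particular~\eqref{eq:cell2} has a unique solution. We also need the solution $(\omega_*,\psi_*)$ of $\cN'(\omega_*,\psi_*)=(-1,-1)$.

\begin{lemma}\label{lem:slow}
Suppose that \textup{(G1)} and \textup{(G2)} hold. Then $1-\lambda\varphi\geq c$. In the norm of $\R\times\cX$, the pairs $(\lambda,\varphi)$ and $(\omega_*,\psi_*)$ are bounded, and, for all $j\geq1$,
\begin{align*}
&(\dot\lambda,\dot\varphi),\quad(\omega,\psi),\quad\partial_t^j(\omega_*,\psi_*)\quad\text{are }O(\eps^{1/2});\\
&\partial_t^{j+1}(\lambda,\varphi),\quad\partial_t^j(\omega,\psi)\quad\text{are }O(\eps).
\end{align*}
\end{lemma}

\begin{proof}
By (G1), $DZ/b$ has a bounded inverse. So the lists $\cA(t)$ are bounded in every $C^j$, uniformly elliptic and uniformly oblique. They therefore lie in a compact set of admissible lists, on which the maps of Lemma~\ref{lem:cell} and their derivatives are bounded, and $1-\lambda\varphi$ is bounded below.

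The coefficients are smooth functions of $J$ and its first derivatives. Hence (G2) gives $\dot\cA=O(\eps^{1/2})$, and $\partial_t^j\cA=O(\eps)$ for $j\geq2$. The claims follow by the chain rule, since $(\omega,\psi)$ is a linear function of $\dot\cA$ with coefficients that are smooth in $\cA$.
\end{proof}

\section{Lyapunov functions}\label{sec:lyapunov}

For a function $F$ on $\cD$, write $\Delta_F:=F(\xi_1)-F(\xi_0)$. By (G1), the derivatives of $Z^{-1}$ of order $j$ are $O(b^{-j})$. Two far-out points of $\cD$ within distance $B$ of each other have preimages at distance $O(1/b)$, so they are joined in $\cD$ by a path of bounded length. Suppose that $\|\nabla^jF\|\leq C_j$ for $j=2,3$ at all points whose level is within $1$ of $t(z)$. Taylor's formula along such a path gives
\begin{equation}\label{eq:taylor}
\E_z\Delta_F=LF(z)+\langle\nabla F(z),\E_z\Delta\rangle+O\bigl(C_2\|\E_z(\Delta\Delta^\top)-\Sigma\|+C_3\bigr).
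\end{equation}
Moreover, $\nabla F(z)=\nabla F(\hat z)+O(C_2)$ whenever $\mu(z)>0$. Under the hypotheses of either Theorem~\ref{thm:main} or Theorem~\ref{thm:linear}, we have
\begin{equation}\label{eq:weak}
\E_z\Delta=\mu\bigl(V(n(\hat z))+o(1)\bigr)+O(1/b),\qquad \E_z(\Delta\Delta^\top)=\Sigma+o(1)+O(\mu).
\end{equation}

The next result is the core of the paper.

\begin{proposition}\label{prop:key}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:linear}, except \textup{(N)}. There are a constant $T$, functions $P_\pm(t)\asymp b\,\re^{-U}$ with $\dot P_\pm=O(P_\pm)$, and functions $F_\pm$ on $\cD$, with the following properties. Put $s_\pm(t):=\int_1^tP_\pm(u)\ud u$. For all $z\in S$ with $t=t(z)$ large,
\begin{itemize}
\item[(a)] $s_\pm(t-T)\leq F_\pm(z)\leq s_\pm(t+T)$;
\item[(b)] $\E_z\Delta_{F_+}\leq0\leq\E_z\Delta_{F_-}$;
\item[(c)] $|\Delta_{F_\pm}|\leq CP_\pm/b$, and $\E_z(\Delta_{F_\pm}^2)\geq(c-C\mu(z))P_\pm^2/b^2$.
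\end{itemize}
\end{proposition}

\begin{proof}[Proof under the hypotheses of Theorem~\ref{thm:main}]
Let $N$ be a large constant. Omitting the subscripts $\pm$, define
\[ \theta:=\lambda+\omega\pm N\eps\omega_*,\qquad \chi:=\varphi+\psi\pm N\eps\psi_*,\qquad P(t):=\exp\Bigl(-\int_1^t\theta(u)\ud u\Bigr), \]
and $F:=s(t)+P(t)\chi(t,\eta)$. As $\eps$ is integrable, $P\asymp b\,\re^{-U}$. Until $N$ is fixed, the constants in $O(\cdot)$ do not depend on $N$, although how large $t$ must be may do so.

We have $\partial_tF=P(1-\theta\chi+\dot\chi)$. Differentiating again and using~\eqref{eq:ops} gives the identity
\begin{equation}\label{eq:identity}
P^{-1}(\cL F,\cB F)=\cN(\theta,\chi)+\bigl((Y-2\theta a)\dot\chi-a\dot\theta\chi+a\ddot\chi,\ g\dot\chi\bigr).
\end{equation}
The map $\cN$ is a polynomial that vanishes at $(\lambda,\varphi)$. By Lemma~\ref{lem:slow}, therefore,
\[ \cN(\theta,\chi)=\cN'(\omega,\psi)\mp N\eps\,(1,1)+O(\eps). \]
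By the same lemma and $\dot\eps,\ddot\eps=o(\eps)$, the last term of~\eqref{eq:identity} equals
\[ \bigl((Y-2\lambda a)\dot\varphi-a\dot\lambda\varphi,\ g\dot\varphi\bigr)+O(\eps), \]
which is $-\cN'(\omega,\psi)+O(\eps)$ by~\eqref{eq:cell2}. Hence
\begin{equation}\label{eq:generator}
\cL F=P\bigl(\mp N\eps+O(\eps)\bigr),\qquad \cB F=P\bigl(\mp N\eps+O(\eps)\bigr).
\end{equation}

All derivatives of $F$ in $(t,\eta)$ of orders $1$ to $3$ are $O(P)$. So in the original coordinates $\|\nabla^jF\|=O(P/b^j)$ for $j=1,2,3$. Now~\eqref{eq:taylor}, (R), (C) and~\eqref{eq:generator} give
\[ \E_z\Delta_F=\Bigl(\frac P{b^2}+\mu\frac Pb\Bigr)\bigl(\mp N\eps+O(\eps+1/b)\bigr). \]
By (W) we can fix $N$ so large that (b) holds.

Since $\partial_tF=P(1-\lambda\varphi+o(1))\geq cP$, we have $\|\nabla F\|\asymp P/b$. Also $\Delta_F=\langle\nabla F,\Delta\rangle+O(P/b^2)$. So (c) follows from (J) and~\eqref{eq:weak}.

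For (a), let $E_\lambda(u):=\int_0^u\re^{-\lambda u'}\ud u'$, with $\lambda=\lambda(t)$. For any fixed $T$, uniformly in $|u|\leq T$,
\[ s(t+u)-s(t)=P(t)\bigl(E_\lambda(u)+o(1)\bigr),\qquad F-s(t)=P(t)\bigl(\varphi+o(1)\bigr). \]
As $E_\lambda'=1-\lambda E_\lambda$, we have $\varphi=E_\lambda(u_0)$ with $u_0:=\int_0^\varphi(1-\lambda u)^{-1}\ud u$. By Lemma~\ref{lem:slow}, $u_0$ is bounded. Take $T:=1+\sup|u_0|$. Since $\lambda$ is bounded, $E_\lambda'\geq c$ on $[-T,T]$, and (a) follows.
\end{proof}

For linear reflection the main term of the Lyapunov function is a function of the linear form $\langle\ell,z\rangle$. Its higher derivatives are much smaller, so (W) is not needed.

\begin{proof}[Proof under the hypotheses of Theorem~\ref{thm:linear}]
We work in the variables $(x,y)$. Pull~\eqref{eq:cell3} back to $K$ by $y=b\Psi_x(\eta)$. By~\eqref{eq:iso} with $\theta=0$, there is a unique solution $(\vartheta,\psi)$ for which $\psi$ has mean zero in $\eta$. By (H), the pulled-back coefficients and $xW/b$ are bounded, together with all their derivatives in $\eta$ and $\log x$. The compactness argument of Lemma~\ref{lem:slow} gives the same for $x\vartheta$ and $x\psi/b^2$. Therefore
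\begin{equation}\label{eq:symbols}
W=O(b/x),\qquad \partial_x^i\vartheta=O(x^{-1-i}),\qquad \partial_x^i\nabla_y^j\psi=O(b^{2-j}x^{-1-i}).
\end{equation}
Let $\zeta:=x^{-1-\gamma/2}$, and define
\[ \theta:=\vartheta\pm N\zeta,\qquad \chi:=\psi\mp\zeta b^2\varrho(\eta),\qquad p(x):=\exp\Bigl(-\int_1^x\theta(u)\ud u\Bigr), \]
and, for large $x$,
\[ F(z):=\int_1^{\langle\ell,z\rangle}p(u)\ud u+p(x)\chi(x,y). \]
The functions $\theta$ and $\chi$ obey the same bounds as $\vartheta$ and $\psi$ in~\eqref{eq:symbols}. Put $P:=bp$. Then $P\asymp b\,\re^{-U}$, $\dot P=O(P)$, and $s=\int_1^xp(u)\ud u$.

Since $\langle\ell,z\rangle=x+O(b)$, we have $p(\langle\ell,z\rangle)=p(x)(1+O(b/x))$. Also $\chi=o(b)$, and (a) follows. Moreover,
\begin{equation}\label{eq:derivs}
\nabla F=p\,\bigl(\ell+O(b/x)\bigr),\qquad \nabla^2F=O(p/x),\qquad \nabla^3F=O(p/(bx)),
\end{equation}
which gives (c) as before.

In $\cD$, by~\eqref{eq:cell3} and~\eqref{eq:symbols},
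\[ \frac{LF}p=-\frac{\sigma^2\theta}2+\frac12\tr(\Sigma_\perp\nabla_y^2\chi)+O\Bigl(\frac b{x^2}\Bigr)=\mp\frac\zeta2\Bigl(N\sigma^2+b^2\tr(\Sigma_\perp\nabla_y^2\varrho)\Bigr)+O\Bigl(\frac b{x^2}\Bigr). \]
As $b^2\nabla_y^2\varrho$ is bounded and $b/x^2=o(\zeta)$, we can fix $N$ so that $\pm LF\leq-p\zeta$ for large $x$.

On $\partial\cD$ the inwards normal is proportional to $(W,\nu)$, and $\langle M(W,\nu),\ell\rangle=mW$. Hence
\begin{align*}
p^{-1}\langle M(W,\nu),\nabla F\rangle&=mW+\langle M_\perp\nu,\nabla_y\chi\rangle+O(b^2/x^2)\\
&=\mp\zeta b^2\langle M_\perp\nu,\nabla_y\varrho\rangle+O(b^2/x^2).
\end{align*}
Since $b\langle M_\perp\nu,\nabla_y\varrho\rangle\geq c$, this gives $\pm\langle Mn,\nabla F\rangle\leq-cp\zeta b$.

Finally, (R$'$) and~\eqref{eq:derivs} show that $\langle M\delta,\nabla F\rangle=pm\delta_1+O(p\|\delta\|b/x)=O(pbx^{-1-\gamma})$. Insert these estimates, (C$'$) and $b\geq x^\gamma$ into~\eqref{eq:taylor}. We obtain
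\[ \pm\E_z\Delta_F\leq p\,(1+\mu b)\bigl(-c\zeta+O(x^{-1-\gamma})\bigr), \]
which is negative for large $x$. This is (b).
\end{proof}

\begin{remark}
Both proofs show that the drift of $F_-$ is bounded away from zero on each set $\{r<t\leq R\}$ with $r$ large. So the walk leaves this set. By optional stopping, it does so at the far end with uniformly positive probability if it starts from a fixed point with $t>r+2T$. Thus (N) concerns only a bounded set. It holds, for instance, if the walk is sent to such a point whenever $t\leq r$.
\end{remark}

The variance bound in (c) is void near the boundary. The next estimate compensates for this.

\begin{lemma}\label{lem:boundary}
Let $f(t)$ be a power of $x(t)$, and $G_0:=f(t)b(t)\varrho(\eta)$. In either setting, $\E_z\Delta_{G_0}\geq f\,(c\mu-C/b)$ for large $t$.
\end{lemma}

\begin{proof}
Since $\dot b=O(b)$, we have $b=O(x)$, so all derivatives of $f$ are $O(f)$. Hence $\|\nabla^jG_0\|=O(fb^{1-j})$. On the boundary $\varrho=0$, so $\langle V(n),\nabla G_0\rangle=f\,v\cdot\nabla_\eta\varrho\geq cf$. Now use~\eqref{eq:taylor} and~\eqref{eq:weak}.
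\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We use the following known criteria. Parts (a) and (b) are Lemmas~4.1 and~4.2 of~\cite{mmw}. Part (c) is Theorem~1 of~\cite{aim} (see also \cite[Corollary~2.7.3]{mpw}), applied to the process $G(\xi_n)^{1/(2p)}\mathbf 1\{n<\tau_r\}$.

\begin{lemma}\label{lem:criteria}
Suppose that \textup{(N)} and \textup{(J)} hold. Let $G:S\to\R_+$ be bounded on bounded sets, with $\E_z\Delta_G\leq0$ for all large $\|z\|$.
\begin{itemize}
\item[(a)] If $G(z)\to\infty$ as $\|z\|\to\infty$, then $\xi$ is recurrent.
\item[(b)] If $G(z)\to0$, and $G$ is bounded away from zero on bounded sets, then $\xi$ is transient.
\item[(c)] If $G(z)\to\infty$, and $\E_z\Delta_G\leq-cG(z)^{1-1/p}$ for some $p>0$ and all large $\|z\|$, then $\E_z(\tau_r^{p'})<\infty$ for all $p'\in(0,p)$, all $z$ and all large $r$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}]
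We apply Proposition~\ref{prop:key}, redefining our functions to be $1$ on a bounded set where necessary. Note that
\begin{equation}\label{eq:measures}
P_\pm\ud t\asymp\re^{-U}\ud x,\qquad (b^2/P_\pm)\ud t\asymp\re^U\ud x.
\end{equation}
Note also that $P_\pm$, $b$ and $x$ change by bounded factors when $t$ changes by a bounded amount.

\emph{Recurrence and transience.} If $\int^\infty\re^{-U}\ud x=\infty$, then $F_+\to\infty$, and Lemma~\ref{lem:criteria}(a) gives recurrence. Otherwise $s_-(\infty)<\infty$, and Lemma~\ref{lem:criteria}(b), with $G=s_-(\infty)-F_-$, gives transience. This proves (a).

\emph{Upper bounds on passage times.} Suppose that $s_+(\infty)=\infty$, and let $f$ be a power of $x$ with $\int^\infty f\re^U\ud x<\infty$. Define an increasing concave function $\Theta$ on $\R_+$ by
\[ \Theta(0)=0,\qquad \Theta'(s_+(t))=\int_t^\infty\frac{fb^2}{P_+}\ud u,\qquad\text{so that}\qquad \Theta''(s_+(t))=-\frac{fb^2}{P_+^2}. \]
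The values of $F_+$ before and after a step from $z$ lie in $[s_+(t-T-1),s_+(t+T+1)]$. On this interval $-\Theta''$ is comparable to its value at $s_+(t)$. By Taylor's formula and Proposition~\ref{prop:key}(b) and (c),
\[ \E_z\Delta_{\Theta(F_+)}\leq-cf\max(c-C\mu,0). \]
Set $G:=\Theta(F_+)-G_0$. Since $\max(c-C\mu,0)+\mu$ is bounded below and $b\to\infty$, Lemma~\ref{lem:boundary} gives
\begin{equation}\label{eq:G}
\E_z\Delta_G\leq-cf\qquad\text{for large }t.
\end{equation}
Moreover $\Theta(F_+)\geq\Theta(s_+(t-T))\geq cfb^2$, while $G_0=O(fb)$. So $G\sim\Theta(F_+)$, and in particular $G\geq0$ for large $t$.

If $\int^\infty\re^U\ud x<\infty$, then $s_+(\infty)=\infty$ by the Cauchy--Schwarz inequality, and we may take $f=1$. Optional stopping in~\eqref{eq:G} gives $\E_z\tau_r\leq CG(z)$ for large $r$ and $t(z)>r$. So $\xi$ is positive recurrent.

If $U/\log x\to\kappa<1$, take $0<q<1-\kappa$ and $f=x^{q-2}$. By~\eqref{eq:measures}, $G=x^{q+o(1)}$. Thus $G^{1-1/p}=o(f)$ for every $p<q/2$. By~\eqref{eq:G} and Lemma~\ref{lem:criteria}(c), all moments of $\tau_r$ of order less than $(1-\kappa)/2$ are finite. Markov's inequality gives the upper bound in (c). For $\kappa\geq1$ that bound is trivial.

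\emph{Lower bounds on passage times.} For $R>1$ define a non-decreasing concave function $\Theta_R$ on the range of $s_-$ by
\[ \Theta_R(0)=0,\qquad \Theta_R'(s_-(t))=\int_{\min(t,R)}^R\frac{b^2}{P_-}\ud u, \]
and put $H_R:=\Theta_R(F_-)$. Then $H_R\leq m_R:=\Theta_R(s_-(R))$, with equality when $t\geq R+T$. Since $|\Theta_R''(s_-(t))|\leq b^2/P_-^2$, Proposition~\ref{prop:key}(b) and (c) give $\E_z\Delta_{H_R}\geq-C$ for large $t$, with $C$ independent of $R$. So, for large $r$,
\begin{equation}\label{eq:H}
\E_zH_R(\xi_{n\wedge\tau_r})\geq H_R(z)-C\,\E_z(n\wedge\tau_r).
\end{equation}
Fix $z$ with $t(z)>r+2T$. If $\E_z\tau_r<\infty$, let $n\to\infty$ in~\eqref{eq:H} to get, for $R>t(z)$,
\[ C\,\E_z\tau_r\geq\Theta_R\bigl(s_-(t(z)-T)\bigr)-\Theta_R\bigl(s_-(r+T)\bigr)\geq c_z\int_{t(z)}^R\frac{b^2}{P_-}\ud u, \]
where $c_z>0$ does not depend on $R$. Letting $R\to\infty$ shows that $\int^\infty\re^U\ud x<\infty$. This completes the proof of (b).

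Now suppose that $U/\log x\to\kappa$. Let $\tau'_R$ be the first time that $t(\xi_n)\geq R+T$, which is finite by (N). Stopping the submartingale $F_-(\xi_n)$ at $\tau_r\wedge\tau'_R$ gives, as $R\to\infty$,
\begin{equation}\label{eq:ruin}
\Pr_z(\tau'_R<\tau_r)\geq\frac{s_-(t(z)-T)-s_-(r+T)}{s_-(R+2T+1)}\geq x(R)^{-\max(1-\kappa,0)-o(1)}.
\end{equation}
At time $\tau_r$ we have, by~\eqref{eq:measures},
\[ m_R-H_R\geq m_R-\Theta_R(s_-(r+T))\geq c\int_{x(R)/4}^{x(R)/2}\re^{-U}\ud x\int_{x(R)/2}^{x(R)}\re^U\ud x=x(R)^{2+o(1)}. \]
Apply~\eqref{eq:H} from any $z'$ with $t(z')\geq R+T$. Since $m_R-H_R$ is non-negative and vanishes at $z'$,
\[ \Pr_{z'}(\tau_r\leq n)\leq Cn\,x(R)^{-2+o(1)}. \]
Fix $\gamma'>0$ and choose $R$ with $x(R)=n^{1/2+\gamma'}$. Then this probability tends to zero, uniformly in $z'$. By the strong Markov property and~\eqref{eq:ruin},
\[ \Pr_z(\tau_r>n)\geq n^{-(1/2+\gamma')\max(1-\kappa,0)-o(1)}. \]
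As $\gamma'$ was arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the horn, put $\iota:=\dot b/b=\beta x^{\beta-1}\asymp1/t$. Then $b\,\partial_x=\partial_t-\iota\,\eta\cdot\nabla_\eta$ and $b\nabla_y=\nabla_\eta$. The inwards normal is proportional to $(-\iota\langle\eta,\nu\rangle,\nu)$, and $\partial_t\iota=O(t^{-2})$. Hence
\[ \cA(t)=\cA_0+\iota\cA_1+O(t^{-2}),\qquad \dot\cA=O(t^{-2}), \]
where $\cA_0$ and $\cA_1$ do not depend on $\beta$. By Lemma~\ref{lem:cell}, $\lambda=\lambda_0+\lambda_1\iota+O(t^{-2})$ and $\omega=O(t^{-2})$. Therefore $U=\lambda_0t+(1+\lambda_1)\log b+O(1)$, which is the stated formula with $\kappa_0=1+\lambda_1$.

The list $\cA_0$ is that of the cylinder $\R\times K$. For it,~\eqref{eq:curve} gives $\cL(t+\varphi_0)=-\bar\Lambda(0)$ and $\cB(t+\varphi_0)=0$. So $-\bar\Lambda(0)$ is the mean velocity, and it has the sign of $\lambda_0$ because $\bar\Lambda$ is increasing.

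For a cone, $\cA$ is constant, $\omega=0$, and $\log b=t=\log x+O(1)$. In both cases the classification follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
For (a), write $K_x=[y_-(x),y_+(x)]$. The boundary conditions in~\eqref{eq:cell3} say that $M_{22}\psi'(y_\pm)=my_\pm'(x)$. Since $\psi''=\sigma^2\vartheta/\sigma_2^2$ is constant in $y$, we get $\vartheta=\bc^{-1}\partial_x\log|K_x|$.

If $M=I$, then $m=1$, $\ell=e_1$ and $\sigma^2=\sigma_1^2$. In case (b), the divergence theorem gives $\sigma_1^2\vartheta|K_x|=\sigma_2^2\int_{\partial K_x}W=\sigma_2^2\,\partial_x|K_x|$. In case (c), $W=-\langle Qy,\nu\rangle$, so $\psi=\frac12y^\top Qy$ solves~\eqref{eq:cell3} with $\sigma_1^2\vartheta=\tr(\Sigma_\perp Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Choose axes in which $\Sigma_\perp=\operatorname{diag}(\sigma_2^2,\sigma_3^2)$, where $\sigma_2\neq\sigma_3$. Let $K_x$ be the centred ellipse with semi-axes $b\,\re^{u/2}$ and $b\,\re^{-u/2}$, the first at angle $\phi$, where
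\[ b=x^\beta,\qquad \phi=N\log x,\qquad u=\rho\sin2\phi, \]
and $N\in\R$ is to be chosen. Then (H) and (a) hold.

Write $K_x=\{y:y^\top A^{-1}y\leq1\}$, with $A=A(x)$ symmetric. These sets are carried by the flow of a symmetric $Q$ if $A'=QA+AQ$, where primes denote derivatives in $x$. In the frame of the principal axes, the solution is
\[ Q_{11}=\frac{b'}b+\frac{u'}2,\qquad Q_{22}=\frac{b'}b-\frac{u'}2,\qquad Q_{12}=\phi'\tanh u. \]
In the same frame, $\Sigma_\perp$ has diagonal entries $\frac12(\sigma_2^2+\sigma_3^2)\pm\frac12(\sigma_2^2-\sigma_3^2)\cos2\phi$ and off-diagonal entry $-\frac12(\sigma_2^2-\sigma_3^2)\sin2\phi$. By Proposition~\ref{prop:explicit}(c),
\[ \sigma_1^2\vartheta=(\sigma_2^2+\sigma_3^2)\frac{b'}b+(\sigma_2^2-\sigma_3^2)\Bigl[\tfrac12(u\cos2\phi)'+(u-\tanh u)\,\phi'\sin2\phi\Bigr]. \]
The function $(u-\tanh u)\sin2\phi$ is periodic in $\phi$. Its mean $c_\rho$ is positive, because $u-\tanh u$ has the sign of $u$. Hence
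\[ \sigma_1^2U=\bigl[(\sigma_2^2+\sigma_3^2)\beta+(\sigma_2^2-\sigma_3^2)c_\rho N\bigr]\log x+O(1). \]
A suitable choice of $N$ gives (b), and Theorem~\ref{thm:linear} gives the classification.
\end{proof}

\appendix

\section{A horn too thin for universality}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Identify $\R^2$ with $\mathbb C$, write $y=r\re^{i\phi}$, and let $b=x^\beta$, so that $b^2=o(x)$. For $n=(n_1,n_\perp)\in\mathbb S^2$ set
\[ V(n):=n-\tfrac12\Real(n_\perp^3)\,e_1. \]
Then $\langle V(n),n\rangle\geq\frac12$. Fix a sign $\varsigma\in\{1,-1\}$ and a large $x_0$. From a point $z$ with $x>x_0$, at distance $\delta$ from $\partial\cD$, the walk steps as follows.
\begin{itemize}
\item If $\delta>2$, then $\Delta_1=\pm1$ with equal probabilities. Independently, $\Delta_\perp$ is $\varsigma\sqrt2$ times a uniformly chosen cube root of unity.
\item If $\delta\leq2$, then $\Delta=V(n(\hat z))\pm\sqrt{2\delta+1}\,(0,i\re^{i\phi})$ with equal probabilities.
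\end{itemize}
From $x\leq x_0$ it jumps to $(x_0+1,0)$. Steps of the first kind have length $\sqrt3$, mean zero and covariance $I$. Steps of the second kind increase the distance from the boundary by $1+o(1)$. So the walk stays in $\cD$, and (J), (R) and (C) hold with $\mu=\mathbf 1\{\delta\leq2\}$. Consider
\[ F(x,y):=x+\frac{\Real(y^3)}{6b^2}-\varsigma\frac{|y|^2}{6b^2}. \]
Then $F=x+O(b)$ and $\Delta_F=O(1)$.

Suppose that $\delta>2$. We have $\E\Delta_\perp=\E\Delta_\perp^2=0$, $\E|\Delta_\perp|^2=2$ and $\E\Delta_\perp^3=2\sqrt2\,\varsigma$. Also $\E[b(x+\Delta_1)^{-2}]=b^{-2}(1+O(x^{-2}))$. Therefore
\[ \E_z\Delta_F=\varsigma\frac{\sqrt2-1}{3b^2}+O(b/x^2). \]

Suppose that $\delta\leq2$. Then $r=b-\delta+O(b/x)$ and $\Delta_1=\frac12\cos3\phi+O(b/x)$. The new transverse position is $\re^{i\phi}\bigl(r-1+O(b^2/x^2)\pm i\sqrt{2\delta+1}\bigr)$. So the mean increment of $\Real(y^3)$ is
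\[ \bigl[(r-1)^3-r^3-3(r-1)(2\delta+1)\bigr]\cos3\phi+O(1)=-3b^2\cos3\phi+O(1), \]
and that of $|y|^2$ is $-2b+O(1)$. The change in $b$ contributes $O(b/x)$ to $\Delta_F$. Hence
\[ \E_z\Delta_F=\frac\varsigma{3b}+O(b^{-2}+b/x)=\frac{\varsigma+o(1)}{3b}. \]

In both cases $\varsigma\,\E_z\Delta_F\geq cx^{-2\beta}$ for $x>x_0$, provided that $x_0$ is large. In particular the walk cannot remain for ever in a set $\{x_0<x\leq R\}$. From $(x_0+1,0)$ it reaches any level with positive probability, by stepping forwards and using the three roots in turn. So (N) holds.

If $\varsigma=1$, then $\E_z\Delta_{1/F}\leq-cx^{-2-2\beta}+O(x^{-3})<0$ for large $x$, and $\xi$ is transient by Lemma~\ref{lem:criteria}(b). If $\varsigma=-1$, then $\E_z\Delta_{F^2}\leq-cx^{1-2\beta}+O(1)\leq-1$ for large $x$, and $\xi$ is positive recurrent by optional stopping.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amann} H.~Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces. \emph{SIAM Rev.} \textbf{18} (1976) 620--709.

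\bibitem{aim} S.~Aspandiiarov, R.~Iasnogorodski and M.~Menshikov, Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant. \emph{Ann. Probab.} \textbf{24} (1996) 932--960.

\bibitem{berry} M.V.~Berry, Quantal phase factors accompanying adiabatic changes. \emph{Proc. Roy. Soc. London Ser. A} \textbf{392} (1984) 45--57.

\bibitem{bmw} M.~Bre\v sar, A.~Mijatovi\'c and A.~Wade, Brownian motion with asymptotically normal reflection in unbounded domains: from transience to stability. arXiv:2303.06916.

\bibitem{bm} K.~Burdzy and D.~Marshall, Hitting a boundary point with reflected Brownian motion. \emph{S\'eminaire de Probabilit\'es XXVI}, Lecture Notes in Math. 1526, Springer, 1992, 81--94.

\bibitem{cmw} C.~da~Costa, M.~Menshikov and A.~Wade, Passage-times for partially-homogeneous reflected random walks on the quadrant. \emph{Electron. J. Probab.} \textbf{30} (2025), article 55.

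\bibitem{gw} N.~Georgiou and A.R.~Wade, Non-homogeneous random walks on a semi-infinite strip. \emph{Stochastic Process. Appl.} \textbf{124} (2014) 3179--3205.

\bibitem{gt} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{km} V.~Kozlov and V.~Maz'ya, \emph{Differential Equations with Operator Coefficients}. Springer, 1999.

\bibitem{kw} Y.~Kwon and R.J.~Williams, Reflected Brownian motion in a cone with radially homogeneous reflection field. \emph{Trans. Amer. Math. Soc.} \textbf{327} (1991) 739--780.

\bibitem{lamperti} J.~Lamperti, Criteria for stochastic processes II: passage-time moments. \emph{J. Math. Anal. Appl.} \textbf{7} (1963) 127--145.

\bibitem{mmw} M.V.~Menshikov, A.~Mijatovi\'c and A.R.~Wade, Reflecting random walks in curvilinear wedges. In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Birkh\"auser, 2021. arXiv:2001.06685.

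\bibitem{mmw2} M.V.~Menshikov, A.~Mijatovi\'c and A.R.~Wade, Reflecting Brownian motion in generalized parabolic domains: explosion and superdiffusivity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59} (2023) 1813--1843.

\bibitem{mpw} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous Random Walks}. Cambridge University Press, 2017.

\bibitem{pw} M.~Peign\'e and W.~Woess, Recurrence of two-dimensional queueing processes, and random walk exit times from the quadrant. \emph{Ann. Appl. Probab.} \textbf{31} (2021) 2519--2537.

\bibitem{pinsky} R.G.~Pinsky, Transience/recurrence for normally reflected Brownian motion in unbounded domains. \emph{Ann. Probab.} \textbf{37} (2009) 676--686.

\bibitem{sn} N.A.~Sinitsyn and I.~Nemenman, The Berry phase and the pump flux in stochastic chemical kinetics. \emph{Europhys. Lett.} \textbf{77} (2007) 58001.

\bibitem{vw} S.R.S.~Varadhan and R.J.~Williams, Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} \textbf{38} (1985) 405--443.

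\bibitem{williams} R.J.~Williams, Recurrence classification and invariant measure for reflected Brownian motion in a wedge. \emph{Ann. Probab.} \textbf{13} (1985) 758--778.

\end{thebibliography}

\end{document}
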